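\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rd}{{\textup{d}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal{C}}}

\begin{document}

\title{Periodic delay orbits and the classical implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers and Seifert used polyfold theory to show that a non-degenerate periodic orbit of a time-dependent vector field $X$ on $\R^n$ continues to a family of periodic solutions of $\partial_tx(t)=X_t(x(t-\tau))$ which depends smoothly on the small delay $\tau$. We give a short proof based on the $\cC^1$ implicit function theorem. The triple $(x,\partial_tx,\partial_\tau x)$ solves a delay equation of the same form in $\R^{3n}$, whose linearization is again invertible. Hence $\cC^1$-dependence on the delay, in all dimensions, implies smooth dependence. The argument extends to delay equations on manifolds.
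\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

To show that the flow of a smooth vector field is smooth, it is enough to show that all such flows are $\cC^1$. Indeed, a flow and its differential together form the flow of another vector field, and one can argue by induction. In this article we show that an induction of this kind also governs the dependence of periodic delay orbits on the delay.

Let $S^1=\R/\Z$ and let $X:S^1\times\R^n\to\R^n$ be a smooth time-dependent vector field with local flow $\Phi^t_X$. For $\tau\in\R$ we look for solutions $x:S^1\to\R^n$ of
\begin{align}
\label{eq:delay}
\partial_tx(t)=X_t(x(t-\tau)).
\end{align}
Solutions are understood to be $\cC^1$. Allowing solutions of class $W^{1,2}$ makes no difference, since for these the right-hand side is continuous. A solution $x_0$ for $\tau=0$ is a 1-periodic orbit of $X$. It is \textit{non-degenerate} if $1$ is not an eigenvalue of $\rd\Phi^1_X(x_0(0))$. We give a new proof of the following result, stated here with local uniqueness and smoothness spelled out.

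\begin{theorem}[{Albers--Seifert \cite[Theorem~1.1]{AS}}]
\label{thm:main}
Let $x_0$ be a non-degenerate 1-periodic orbit of $X$. There are $\tau_0,\epsilon>0$ such that, for $|\tau|\leq\tau_0$, equation~\eqref{eq:delay} has exactly one 1-periodic solution $x_\tau$ with $\max_t|x_\tau(t)-x_0(t)|<\epsilon$. The map $(\tau,t)\mapsto x_\tau(t)$ is smooth, and $\tau\mapsto x_\tau$ is a smooth curve in $\cC^m(S^1,\R^n)$ and in $W^{m,2}(S^1,\R^n)$ for every $m\geq0$.
\end{theorem}

The proof is given in Sections~\ref{sec:differentiability}--\ref{sec:proof}. Apart from calculus, it uses the $\cC^1$ implicit function theorem in Banach spaces and basic facts about ordinary differential equations. Section~\ref{sec:manifolds}, which is not needed for Theorem~\ref{thm:main}, treats equations on manifolds.

Our set-up involves two Banach spaces,
\[
E_0:=\cC^0(S^1,\R^n)\qquad\text{and}\qquad E_1:=\cC^1(S^1,\R^n),
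\]
with norms $\|x\|_0=\max_t|x(t)|$ and $\|x\|_1=\|x\|_0+\|\partial_tx\|_0$. We write $\rd X_t$ and $\dot X_t$ for the derivatives of $X$ in space and in time. For a loop $y$ we abbreviate $t\mapsto X_t(y(t))$ by $X(y)$, and similarly for $\rd X$ and $\dot X$. With $\varphi_\tau x:=x(\cdot-\tau)$, the periodic solutions of \eqref{eq:delay} are the zeroes of
\[
s:\R\times E_1\longrightarrow E_0,\qquad s(\tau,x)=\partial_tx-X(\varphi_\tau x).
\]

The $\tau$-derivative of $s$ contains the term $\varphi_\tau\partial_tx$, which for general $x\in E_1$ cannot be differentiated again. This is the obstacle that led to the use of polyfolds in \cite{AS}. We remove it by treating $v=\partial_tx$ and $w=\partial_\tau x$ as new unknowns. The triple $(x,v,w)$ solves \eqref{eq:delay} for the smooth vector field
\begin{align}
\label{eq:prolongation}
\widehat X_t(x,v,w):=\Big(X_t(x),\ \ \dot X_t(x)+\rd X_t(x)\,v,\ \ \rd X_t(x)\,(w-v)\Big)
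\end{align}
on $\R^{3n}$. Applying the $\cC^1$ theory to $\widehat X$ gives a second derivative of $x$, and so on.

\section{Related results and literature}
\label{sec:literature}

Theorem~\ref{thm:main} is not new, and neither is the idea of gaining derivatives by enlarging a system. What we have not found in the literature is the reduction of the theorem to its $\cC^1$ case by means of \eqref{eq:prolongation}. We compare it with the closest work known to us.

\subsection{Persistence of periodic solutions}

Albers and Seifert \cite{AS} regard $s$ as a map between scales of Sobolev spaces. They show that it is sc-smooth, using a theorem of Frauenfelder--Weber \cite{FW}, and sc-Fredholm, using a criterion of Wehrheim \cite{Wehrheim}. Then they apply the M-polyfold implicit function theorem of Hofer--Wysocki--Zehnder \cite{HWZ}. Proposition~\ref{prop:prolongation} below replaces all three steps. The map $s$ is taken from \cite{AS}, as is the observation that the classical implicit function theorem yields a $\cC^1$-family \cite[Remark~3.6]{AS}.

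There are also methods without polyfolds, designed for much larger classes of equations. Sieber \cite{Sieber} reduces periodic problems with state-dependent delays locally to finite-dimensional equations of class $\cC^k$. He uses a splitting into low and high Fourier modes and a calculus of extendably differentiable maps. Yang, Gimeno and de la Llave \cite{YGL} prove persistence of periodic orbits of autonomous equations under functional perturbations, including small delays. They obtain any finite order of differentiability in time and parameters by combining a contraction argument with bounds on all derivatives up to that order. The admissible size of the perturbation then depends on the order. Our proof needs neither a finite-dimensional reduction nor estimates of higher derivatives, and the interval of delays is chosen once.

\subsection{Smooth dependence on parameters}

The induction recalled at the beginning of the introduction is standard, see for instance \cite[Chapter~V]{Hartman}. Abstract relatives of it occur in \cite{HWZ}, where one passes to tangent maps, and in \cite{Sieber}, where the derivative of a functional is viewed as a functional of the same type on a product space. Sedro \cite{Sedro} proves a general theorem on higher differentiability of fixed points despite a loss of regularity, assuming Taylor expansions on a scale of Banach spaces. Our induction runs over vector fields on Euclidean spaces, so the only hypothesis to be checked at each step is the invertibility of a triangular matrix of operators.

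\section{Classical differentiability}
\label{sec:differentiability}

We use the implicit function theorem in the following form.

\begin{theorem}[{\cite[(10.2.1)]{Dieudonne}}]
\label{thm:IFT}
Let $E,E'$ be Banach spaces and let $f:\R\times E\to E'$ be of class $\cC^1$. Suppose that $f(\tau_*,x_*)=0$ and that $\partial_xf(\tau_*,x_*):E\to E'$ is invertible. Then there are an open interval $J\ni\tau_*$ and an open set $U\ni x_*$ such that the zero set of $f$ in $J\times U$ is the graph of a $\cC^1$-map $J\to U$.
\end{theorem}

\begin{lemma}
\label{lem:C1}
The map $s:\R\times E_1\to E_0$ is of class $\cC^1$, with partial derivatives
\begin{align*}
\partial_xs(\tau,x)\,\xi&=\partial_t\xi-\rd X(\varphi_\tau x)\,\varphi_\tau\xi,\\
\partial_\tau s(\tau,x)&=\rd X(\varphi_\tau x)\,\varphi_\tau\partial_tx.
\end{align*}
\end{lemma}

\begin{proof}
The shift $(\tau,x)\mapsto\varphi_\tau x$, as a map $\R\times E_1\to E_0$, is linear in $x$. Its partial derivative in $x$ is therefore $\varphi_\tau$, which is continuous in the operator norm because
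\begin{align}
\label{eq:shift}
\|\varphi_\tau\xi-\varphi_\sigma\xi\|_0\leq|\tau-\sigma|\,\|\xi\|_1.
\end{align}
Since $\partial_tx$ is uniformly continuous,
\[
\frac{x(t-\tau-h)-x(t-\tau)}{h}=-\int_0^1\partial_tx(t-\tau-rh)\,\rd r\longrightarrow-\partial_tx(t-\tau)
\]
uniformly in $t$ as $h\to0$. So the partial derivative in $\tau$ is $-\varphi_\tau\partial_tx\in E_0$. It is continuous in $\tau$ and 1-Lipschitz in $x\in E_1$, hence jointly continuous. Thus the shift is $\cC^1$.

The map $y\mapsto X(y)$ from $E_0$ to $E_0$ is $\cC^1$ with derivative $\eta\mapsto\rd X(y)\eta$, because $\rd X$ is uniformly continuous on compact sets. Finally, $\partial_t:E_1\to E_0$ is bounded and linear. The lemma follows by the chain rule.
\end{proof}

\section{Smoothness}
\label{sec:smoothness}

Let $I\subset\R$ be an open interval. We identify a family of loops $(x_\tau)_{\tau\in I}$ with the map $x(\tau,t):=x_\tau(t)$. As $S^1$ is compact, the family is a continuous curve in $E_1$ if and only if $x$ and $\partial_tx$ are continuous on $I\times S^1$.

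\begin{definition}
A \textit{regular family} for $X$ is a continuous curve $I\ni\tau\mapsto x_\tau\in E_1$ such that, for all $\tau\in I$, we have $s(\tau,x_\tau)=0$ and the operator $L_\tau:=\partial_xs(\tau,x_\tau):E_1\to E_0$ is invertible.
\end{definition}

\begin{proposition}
\label{prop:prolongation}
Let $x$ be a regular family for $X$. Then $x$ is $\cC^1$ on $I\times S^1$, and $(x,\partial_tx,\partial_\tau x)$ is a regular family, on the same interval $I$, for the vector field $\widehat X$ defined in \eqref{eq:prolongation}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:C1}, Theorem~\ref{thm:IFT} applies to $s$ at every point $(\tau,x_\tau)$. Being continuous, the curve $\tau\mapsto x_\tau$ agrees locally with the implicit function, so it is a $\cC^1$-curve in $E_1$. Hence $w:=\partial_\tau x$ is a continuous curve in $E_1$, and $x$ is $\cC^1$ on $I\times S^1$. By the delay equation, $v:=\partial_tx$ satisfies
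\[
v(\tau,t)=X_t\big(x(\tau,t-\tau)\big).
\]
So $v$ is also $\cC^1$ on $I\times S^1$, and in particular it is a continuous curve in $E_1$.

We differentiate the last equation in $t$, and the equation $s(\tau,x_\tau)=0$ in $\tau$ using Lemma~\ref{lem:C1}. Together with the delay equation itself this gives
\begin{align*}
\partial_tx_\tau&=X(\varphi_\tau x_\tau),\\
\partial_tv_\tau&=\dot X(\varphi_\tau x_\tau)+\rd X(\varphi_\tau x_\tau)\,\varphi_\tau v_\tau,\\
\partial_tw_\tau&=\rd X(\varphi_\tau x_\tau)\,(\varphi_\tau w_\tau-\varphi_\tau v_\tau),
\end{align*}
which is equation~\eqref{eq:delay} for $\widehat X$.

By \eqref{eq:prolongation}, the Jacobian of $\widehat X_t$ at $(x,v,w)$ is block lower triangular, and each of its three diagonal blocks is $\rd X_t(x)$. By Lemma~\ref{lem:C1} for $\widehat X$, the linearization at $(x_\tau,v_\tau,w_\tau)$ is therefore
\begin{align}
\label{eq:triangular}
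\begin{pmatrix}L_\tau&0&0\\ \ast&L_\tau&0\\ \ast&\ast&L_\tau\end{pmatrix}:E_1^3\longrightarrow E_0^3,
\end{align}
where the stars are bounded operators. It is invertible because $L_\tau$ is.
\end{proof}

\begin{corollary}
\label{cor:smooth}
Every regular family is smooth on $I\times S^1$.
\end{corollary}

\begin{proof}
We show by induction on $k$ that every regular family, for every smooth vector field in every dimension, is of class $\cC^k$. For $k=0$ this holds by definition. Assume it for $k$, and let $x$ be a regular family. By Proposition~\ref{prop:prolongation}, $x$ is $\cC^1$ and $(x,\partial_tx,\partial_\tau x)$ is a regular family. So both partial derivatives of $x$ are $\cC^k$, that is, $x$ is $\cC^{k+1}$.
\end{proof}

\section{Transversality}
\label{sec:transversality}

Non-degeneracy enters only through the following standard fact.

\begin{lemma}
\label{lem:invertible}
If $x_0$ is non-degenerate, then $\partial_xs(0,x_0)=\partial_t-\rd X(x_0):E_1\to E_0$ is invertible.
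\end{lemma}

\begin{proof}
Let $g\in E_0$ and consider the linear equation $\partial_t\xi=\rd X(x_0)\xi+g$ on $[0,1]$. Let $\eta$ be its solution with $\eta(0)=0$. The homogeneous equation has the fundamental matrix $Z(t):=\rd\Phi^t_X(x_0(0))$, so the general solution is $\xi=\eta+Zc$ with $c\in\R^n$. It defines an element of $E_1$ if and only if $\xi(1)=\xi(0)$, since the derivatives at $0$ and $1$ then agree by the equation. This condition reads $c-Z(1)c=\eta(1)$, and by non-degeneracy it holds for exactly one $c$. Thus $\partial_xs(0,x_0)$ is a bounded linear bijection of Banach spaces, hence invertible.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:C1} and~\ref{lem:invertible} and Theorem~\ref{thm:IFT}, the zero set of $s$ in a neighborhood $J\times U$ of $(0,x_0)$ is the graph of a $\cC^1$-curve $\tau\mapsto x_\tau\in E_1$. The operators $\partial_xs(\tau,x_\tau)$ depend continuously on $\tau$ in the operator norm, so after shrinking $J$ they are all invertible. Then $(x_\tau)_{\tau\in J}$ is a regular family, and it is smooth on $J\times S^1$ by Corollary~\ref{cor:smooth}. Taylor's formula now gives, for all $k,m\geq0$,
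\[
\big\|\partial_\tau^kx(\tau+h,\cdot)-\partial_\tau^kx(\tau,\cdot)-h\,\partial_\tau^{k+1}x(\tau,\cdot)\big\|_{\cC^m}=O(h^2).
\]
So $\tau\mapsto x_\tau$ is smooth as a curve in $\cC^m(S^1,\R^n)$, and hence in $W^{m,2}(S^1,\R^n)$.

It remains to pass from uniqueness in $U$ to uniqueness in a $\cC^0$-neighborhood. If $s(\tau,y)=0$, then by the equation and \eqref{eq:shift},
\[
\partial_t(y-x_0)=X(\varphi_\tau y)-X(x_0),\qquad\|\varphi_\tau y-x_0\|_0\leq\|y-x_0\|_0+|\tau|\,\|x_0\|_1.
\]
Thus $\|y-x_0\|_1$ is small whenever $|\tau|$ and $\|y-x_0\|_0$ are. So there is $\epsilon>0$ with $(-\epsilon,\epsilon)\subset J$ such that every zero $(\tau,y)$ with $|\tau|<\epsilon$ and $\|y-x_0\|_0<\epsilon$ has $y\in U$, that is, $y=x_\tau$. Finally, choose $\tau_0\in(0,\epsilon)$ such that $\|x_\tau-x_0\|_0<\epsilon$ for $|\tau|\leq\tau_0$.
\end{proof}

\section{Generalization to manifolds}
\label{sec:manifolds}

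Let $M$ be a manifold without boundary, and let $F_t(p,q)\in T_pM$ depend smoothly on $(t,p,q)\in S^1\times M\times M$. We consider
\begin{align}
\label{eq:manifold}
\partial_tx(t)=F_t\big(x(t),x(t-\tau)\big).
\end{align}
For $F_t(p,q)=f_t(q)X_t(p)$, with a function $f$ and a vector field $X$, the next statement is \cite[Theorem~8.6]{AS}. There the bundle $x_0^*TM$ is assumed to be trivial, which we do not need.

\begin{theorem}[cf.~Theorem~\ref{thm:main}]
Let $x_0$ be a non-degenerate 1-periodic orbit of the vector field $Y_t(p):=F_t(p,p)$. There are $\tau_0>0$ and a $\cC^0$-neighborhood of $x_0$ which, for each $|\tau|\leq\tau_0$, contains exactly one 1-periodic solution $x_\tau$ of \eqref{eq:manifold}. The map $(\tau,t)\mapsto x_\tau(t)$ is smooth.
\end{theorem}

\begin{proof}
First let $M=\R^n$ and put $s(\tau,x)=\partial_tx-F(x,\varphi_\tau x)$. The proof of Lemma~\ref{lem:C1} shows that $s$ is $\cC^1$, with
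\[
\partial_xs(\tau,x)\,\xi=\partial_t\xi-\rd F(x,\varphi_\tau x)\cdot(\xi,\varphi_\tau\xi).
\]
At $(0,x_0)$ this operator is $\partial_t-\rd Y(x_0)$, which is invertible by Lemma~\ref{lem:invertible}. In Proposition~\ref{prop:prolongation} we replace $\widehat X$ by
\[
\widehat F_t\big((x,v,w),(x',v',w')\big):=\Big(F_t,\ \ \dot F_t+\rd F_t\cdot(v,v'),\ \ \rd F_t\cdot(w,w'-v')\Big),
\]
where $F_t$, $\dot F_t$ and $\rd F_t$ are evaluated at $(x,x')$. By the chain rule, $(x,\partial_tx,\partial_\tau x)$ solves \eqref{eq:manifold} for $\widehat F$, and the linearization again has the form \eqref{eq:triangular}. The remaining arguments of Sections~\ref{sec:smoothness} and~\ref{sec:proof} are unchanged.

In general, embed $M$ in some $\R^n$. Let $\pi$ be the normal projection of a tubular neighborhood onto $M$, so that $\nu(p):=p-\pi(p)$ is orthogonal to $T_{\pi(p)}M$. Using a cut-off function, choose a smooth map $G:S^1\times\R^n\times\R^n\to\R^n$ with
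\[
G_t(p,q)=F_t\big(\pi(p),\pi(q)\big)-\nu(p)\qquad\text{for $p,q$ near $x_0(S^1)$}.
\]
If $x$ solves \eqref{eq:manifold} for $G$ and stays near $x_0(S^1)$, then
\[
\tfrac12\,\partial_t|\nu(x)|^2=\big\langle\nu(x),\,\partial_tx-\partial_t(\pi(x))\big\rangle=-|\nu(x)|^2,
\]
and so $|\nu(x(1))|=e^{-1}|\nu(x(0))|$. Hence the periodic solutions for $G$ near $x_0$ lie in $M$, and they are exactly the periodic solutions for $F$ near $x_0$.

For $\tau=0$ the same computation shows that the time-1-map $\Psi$ of $p\mapsto G_t(p,p)$ satisfies $|\nu(\Psi(p))|=e^{-1}|\nu(p)|$ near $p_0:=x_0(0)$. Suppose that $\rd\Psi(p_0)c=c$. Setting $p=p_0+rc$, dividing by $r$ and letting $r\downarrow0$, we get $|\rd\nu(p_0)c|=e^{-1}|\rd\nu(p_0)c|$. Thus $c\in\ker\rd\nu(p_0)=T_{p_0}M$. Near $p_0$ the restriction $\Psi|_M$ is the time-1-map of $Y$, so $c=0$. Therefore $x_0$ is non-degenerate in $\R^n$ as well, and the first part of the proof applies to $G$.
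\end{proof}

\end{document}
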